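\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vac}{\varnothing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mob}{mob}

\title{Tilting modules and periodic super spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose the periodic Temperley--Lieb spin chains with $\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(m|n)$ symmetry into indecomposable modules, for every length and all $m+n\ge3$. We prove that these chains give complete tilting modules for the annular category of Jones, as Gainutdinov, Read, Saleur and Vasseur predicted for the $\mathfrak{sl}(2|1)$ chain of percolation. We also determine the characters of all indecomposable tilting modules, for every complex loop weight. Their standard filtrations are multiplicity free, except for the vacuum module, where the multiplicities grow linearly. It follows that the Read--Saleur symmetry algebra of the chain is quasi-hereditary and satisfies the double centraliser theorem. We obtain its decomposition numbers and the dimensions of its simple modules.
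\end{abstract}

\maketitle

\section*{Introduction}

We determine the structure of the periodic supersymmetric spin chains of Temperley--Lieb type. Such a chain is a tensor product of $N$ super spaces of dimension $(m|n)$, arranged on a circle. Its local interactions and translations generate an action of the annular algebra of Jones \cite{Jo}, also called the Jones--Temperley--Lieb algebra, with loop weight $\delta=m-n$. The commutant is the enlarged symmetry algebra of Read and Saleur \cite{RS}. The semisimple theory is well developed, see \cite{Jo,RS,JRS,RJS}. However, the critical chains have $|\delta|\le2$, where semisimplicity fails. They include those which describe polymers ($\delta=0$) and percolation ($\delta=1$), and their indecomposable summands are the input for the lattice approach to logarithmic conformal field theory in the bulk.

For two states per site the structure is known, by \cite{GRS} for the $\mathfrak{gl}(1|1)$ chain and by \cite{PS} for the XXZ chain. The next case, the $\mathfrak{sl}(2|1)$ chain of percolation, was investigated by Gainutdinov, Read, Saleur and Vasseur \cite{GRSV}. They showed that it is faithful, argued from self-duality that it is a sum of tilting modules, and proposed a structure for those modules. A faithful self-dual module need not be tilting. To our knowledge, neither the tilting property nor the tilting characters had been established, and no decomposition for arbitrary length had been proved for a non-semisimple chain with $m+n\ge3$.

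Here we solve the problem for all $m+n\ge3$ and all $N$. We show that the chain is a sum of tilting modules in which every indecomposable tilting module occurs, and we give closed formulas for the multiplicities. The main work is the computation of the tilting characters, which we carry out for all $\delta\in\mC$. A tilting module other than the vacuum contains each standard module below it exactly once. The vacuum module contains the standard modules on the successive rungs of the ladder below it with multiplicities
$$1,\ 0,\ 1,\ 2,\ 3,\ 4,\ \ldots$$
All results concern finite chains. We make no claim about continuum limits.

Section~\ref{SecAnn} recalls the annular algebras and the results of Graham and Lehrer \cite{GL}. In Section~\ref{SecChain} we prove the tilting property by degenerating the cups to monomials. For the Brauer algebra, Coulembier \cite{Co} proved that tensor superspace is tilting by degenerating the action of the caps, and deduced the double centraliser property from Ringel duality. There the dimension has to grow with the number of tensor factors, whereas on the annulus three states per site suffice for every length. Tilting tensor spaces for the ordinary Temperley--Lieb and blob algebras appear in \cite{MR}.

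In Section~\ref{SecTilt} we deform the loop weight and show that two central elements generate the endomorphism rings of certain projective modules. This is an analogue of Soergel's Endomorphismensatz \cite{So}. It gives all tilting characters but that of the vacuum, which we then read off from a complex of tilting modules representing a simple module. Section~\ref{SecApp} contains the applications to the chains and their symmetry algebras. Appendix~\ref{App} lists the general facts on quasi-hereditary algebras that we use.

\subsection*{Notation}
We work over $\mC$. We fix $N\ge1$ and set $\cN=\{N,N-2,\ldots\}\cap\mZ_{\ge0}$. We write $\delta=-q-q^{-1}$ and choose $v$ with $v^2=q$. The order of $q^2$ is $\ell\in\mZ_{\ge1}\cup\{\infty\}$. We put $\beta(s,t)=\binom{s}{(s-t)/2}$, which is zero unless $(s-t)/2$ is an integer between $0$ and $s$. The polynomials $C_k$ are defined by $C_k(x+x^{-1})=x^k+x^{-k}$, so that
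\begin{equation}\label{eqCheb}
x^r\;=\;\beta(r,0)+\sum_{k>0}\beta(r,k)\,C_k(x).
\end{equation}
All modules are finitely generated.

\section{Annular diagram algebras}\label{SecAnn}

\subsection{The Jones category}

\subsubsection{}
The Brauer category has objects $t\in\mZ_{\ge0}$. The morphisms $t\to s$ have as basis the pairings of $t$ lower and $s$ upper points, and closed loops are evaluated at $\delta$. An arc is a cap if it joins two lower points, a cup if it joins two upper points, and a through string otherwise. A pairing is \emph{annular} if it can be drawn without crossings on a cylinder, with the lower and upper points in order on the two boundary circles. The annular pairings span the Jones category $\cJ$. It is a quotient of the affine Temperley--Lieb category of \cite{GL}.

For $t>0$, the invertible diagrams $t\to t$ form a cyclic group $G_t$ of order $t$, generated by the rotation $u$. The group $G_0$ is trivial. A diagram without caps is \emph{monic}. For $t>0$, the group $G_t$ acts freely on the monic diagrams $t\to s$, with $\beta(s,t)$ orbits. There are $\beta(s,0)-\beta(s,2)$ diagrams $0\to s$. A diagram with $t$ through strings is the composite of a diagram without cups and a monic diagram, uniquely up to $G_t$.

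\subsubsection{}
The oriented subcategory $\cJ^+$ has the even integers as objects. It is spanned by the diagrams whose through strings join points of equal parity. The above statements remain true for $\cJ^+$, with $G_t$ replaced by $G_t^+=\langle u^2\rangle$.

\subsubsection{}\label{DefA}
We consider the algebras
$$A=\bigoplus_{s,t\in\cN}\cJ(t,s)\qquad\mbox{and}\qquad J=1_NA1_N,$$
where $1_t$ is the identity of $t$. For even $N$ we define $A^+$ and $J^+$ in the same way. The algebras $J$ and $J^+$ are the unoriented and oriented Jones--Temperley--Lieb algebras. For a module $M$ over $A$ or $A^+$ we write $M(t)=1_tM$. If $0<t\in\cN$, then $1_t$ factors through the object $N$, by straightening zigzags. So $A$ and $J$ differ, up to Morita equivalence, at most by the object $0$.

\subsection{Standard modules}

\subsubsection{}\label{DefSt}
Let $\Lambda$ consist of the pairs $\lambda=(t,z)$ with $0<t\in\cN$ and $z^t=1$, together with a label $\vac$, the \emph{vacuum}, when $N$ is even. We write $t_\lambda=t$ and $t_\vac=0$. Let $A_{<t}$ be the ideal spanned by the diagrams with fewer than $t$ through strings. We set
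$$\Delta(t,z)=(A/A_{<t})1_t\otimes_{\mC G_t}\mC_z\qquad\mbox{and}\qquad\Delta(\vac)=A1_0,$$
where $u$ acts on $\mC_z$ by $z$. By the factorisation of diagrams and the semisimplicity of $\mC G_t$, the ideals $A_{<t}$ form a heredity chain. Hence $A$ is quasi-hereditary for every $\delta$, with the above standard modules. Labels with smaller $t$ are higher. We use the notation $L(\lambda)$, $P(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ of Appendix~\ref{App}.

Rotating the cylinder by $\pi$ about a horizontal axis gives an anti-involution of $A$ which fixes each $G_t$ pointwise. The associated duality fixes the simple modules and exchanges $\Delta(\lambda)$ with $\nabla(\lambda)$.

All of this applies to $A^+$. Its set of labels $\Lambda^+$ consists of $\vac$ and the symbols $[j,P]$ with $1\le j\le N/2$ and $P^j=1$. Here there are $2j$ through strings and $u^2$ acts by $P$. Restriction to $A^+$ sends the standard and costandard modules with labels $(2j,z)$ and $\vac$ to those with labels $[j,z^2]$ and $\vac$.

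\subsubsection{}
For a module $M$, let $\overline M(t)$ be the quotient of $M(t)$ by the images of all morphisms from smaller objects. Let $M^\circ(t)\subset M(t)$ be the joint kernel of all morphisms to smaller objects.

\begin{lemma}\label{LemCrit}
Let $M$ be a module over $A$ or $A^+$.
\begin{enumerate}
\item[(i)] For every $s\in\cN$ we have
$$\dim M(s)\;\le\;\big(\beta(s,0)-\beta(s,2)\big)\dim M(0)+\sum_{t>0}\beta(s,t)\dim\overline M(t),$$
where the first term is absent for odd $N$. If equality holds for all $s$, then $M$ has a $\Delta$-flag. Its multiplicities are then the dimensions of the eigenspaces of the rotation group on the spaces $\overline M(t)$.
\item[(ii)] If $M$ is tilting, the multiplicity of $T(\lambda)$ as a summand of $M$ is the rank of $M^\circ(t_\lambda)\to\overline M(t_\lambda)$ on the eigenspace prescribed by $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M_t$ be the submodule generated by the $M(s)$ with $s\le t$. Then $M_t/M_{t-2}$ is a quotient of $(A/A_{<t})1_t\otimes_{\mC G_t}\overline M(t)$, which is a direct sum of standard modules. This proves (i).

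For (ii), the eigenspace in $M^\circ(t_\lambda)$ is $\Hom(\Delta(\lambda),M)$, and the one in $\overline M(t_\lambda)$ is dual to $\Hom(M,\nabla(\lambda))$. The rank in question is that of the composition pairing. It is additive in $M$ and equals $1$ for $M=T(\lambda)$. Suppose that a composite $\Delta(\lambda)\to M\to\nabla(\lambda)$ is non-zero. By \ref{AppField}, the first map extends to $T(\lambda)$ and the second lifts to $T(\lambda)$. The resulting endomorphism of $T(\lambda)$ is not nilpotent, so $T(\lambda)$ is a summand of $M$. Thus the rank is zero on the other indecomposable tilting modules.
\end{proof}

\subsection{Linkage}

\subsubsection{}\label{DefOrder}
For $\lambda=(t,z)$ we put $a_\lambda=zv^t$ and $b_\lambda=zv^{-t}$. Let $\le$ be the partial order on $\Lambda\setminus\{\vac\}$ generated by
$$\mu<\lambda\qquad\mbox{if}\qquad t_\mu>t_\lambda\quad\mbox{and}\quad(a_\mu,b_\mu)\in\{(a_\lambda,b_\lambda^{-1}),(a_\lambda^{-1},b_\lambda)\}.$$
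For $\mu=(s,y)$ with $s=t+2k$, this condition says that $z^2=q^{\pm s}$ and $y=zq^{\mp k}$. So $\le$ is the opposite of the order in \cite{GL}. It is trivial unless $q$ is a root of unity. The module $\Delta(t,z)$ is the cell module $W_{t,z}$ of \cite{GL}, and we will use the following results of \cite[\S\S3--5]{GL}, see also \cite[Theorem~2.2]{PS}.

\begin{thm}[Graham, Lehrer]\label{ThmGL}
Let $\lambda=(t,z)$ and $\mu$ be labels different from $\vac$.
\begin{enumerate}
\item[(i)] The multiplicity $[\Delta(\lambda):L(\mu)]$ is $1$ if $\mu\le\lambda$ and $0$ otherwise.
\item[(ii)] If $\mu\le\lambda$, there is an injective morphism $\Delta(\mu)\to\Delta(\lambda)$.
\item[(iii)] As a Laurent polynomial in $q$, and up to a non-zero constant, the Gram determinant of $\Delta(\lambda)(s)$ is
$$\prod_{k=t+2,\,t+4,\ldots,\,s}\big(z^2+z^{-2}-q^k-q^{-k}\big)^{\beta(s,k)}.$$
\end{enumerate}
\end{thm}

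\subsubsection{}\label{DefType}
Two labels different from $\vac$ are in the same \emph{class} if their values of $a$ agree up to inversion, and so do their values of $b$. Comparable labels are in the same class. Fix a class and the pair $(a,b)$ of one of its members. The class is \emph{regular} if $a^2\ne1\ne b^2$, and \emph{singular} otherwise.

A label $\nu$ in a regular class is of \emph{type I} if $(a_\nu,b_\nu)=(a^{\pm1},b^{\pm1})$ and of \emph{type II} if $(a_\nu,b_\nu)=(a^{\pm1},b^{\mp1})$. In both cases we set $\tau_\nu=\pm t_\nu$, with the sign in the exponent of $a$. The label is determined by its type and the non-zero integer $\tau_\nu$.

\begin{lemma}\label{LemPoset}
\begin{enumerate}
\item[(i)] A singular class is totally ordered.
\item[(ii)] A regular class which contains two distinct comparable labels is a disjoint union of \emph{rungs} $R_0,R_1,\ldots$, whose types alternate. Every rung has two elements, except that the first and the last may have one. We have $\mu<\lambda$ if and only if $\mu$ lies on a later rung than $\lambda$.
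\end{enumerate}
\end{lemma}
\begin{proof}
For (i), say $b^2=1$. Two labels with different $t$ are comparable by definition. Two distinct labels with the same $t$ would give $a/b=q^t=a^{-1}/b$ with $a\ne a^{-1}$, which is absurd.

In (ii), both types occur and $\ell<\infty$. Labels of type I, respectively II, correspond to the integers $\tau\ne0$ with $|\tau|\in\cN$ which satisfy $q^\tau=a/b$, respectively $q^\tau=ab$, and $(av^{-\tau})^\tau=1$. The last condition is automatic. Indeed, it holds for one solution of each type, and for solutions $\tau,\tau'$ of opposite types we have
$$(av^{-\tau})^\tau\,(av^{-\tau'})^{-\tau'}=(a^2q^{-\tau-\tau'})^{(\tau-\tau')/2}=1.$$
Each type is therefore described by a residue class modulo $2\ell$. By regularity the two residue classes are neither equal nor opposite. Let $0\le r_1<r_2\le\ell$ be their distances to $2\ell\mZ$. Listed by absolute value, the solutions fall into the groups
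$$(r_1),\quad(r_2,\,2\ell-r_2),\quad(2\ell-r_1,\,2\ell+r_1),\quad(2\ell+r_2,\,4\ell-r_2),\quad\ldots$$
of alternating types. After we discard $0$ and the values above $N$, these are the rungs. The generating relations are those between labels of opposite types, which gives the last claim.
\end{proof}

For $\mu\le\lambda$, let $\dist(\lambda,\mu)$ be the length of a maximal chain in $[\mu,\lambda]$. In a regular class, an interval of length $r\ge1$ has $r$ elements of each type. The M\"obius function is
\begin{equation}\label{eqMob}
\mob(\mu,\lambda)=\begin{cases}0&\mbox{if the class is singular and }\dist(\lambda,\mu)\ge2,\\(-1)^{\dist(\lambda,\mu)}&\mbox{otherwise.}\end{cases}
\end{equation}

\subsubsection{Central elements}\label{DefF}
Draw a closed curve around the cylinder which passes over all strings of $1_t$, and resolve the crossings by the Kauffman relation with parameter $v$. Do the same with a curve which passes under them. By the second Reidemeister move, we obtain central elements $F$ and $\bar F$ of $A$. These are the braid transfer matrices, see for instance \cite{MS}. On the object $0$ both equal $\delta$. For $t>0$, only two resolutions have no caps, and we name the elements so that
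$$F1_t\equiv v^tu+v^{-t}u^{-1}\qquad\mbox{and}\qquad\bar F1_t\equiv v^{-t}u+v^tu^{-1}\pmod{A_{<t}}.$$
Thus $F$ and $\bar F$ act on $\Delta(\lambda)$ by $a_\lambda+a_\lambda^{-1}$ and $b_\lambda+b_\lambda^{-1}$, for $\lambda\ne\vac$.

\subsubsection{The vacuum}\label{Meander}
The space $\Delta(\vac)(2k)$ is the cell module without through strings of the ordinary Temperley--Lieb algebra. The radical of its form is zero or simple over that algebra, see \cite[\S7]{RSA}. By \cite{DGG}, its Gram determinant has the form
\begin{equation}\label{eqMeander}
\pm\prod_{i=2}^{k+1}\Big(\frac{q^i-q^{-i}}{q-q^{-1}}\Big)^{c_i},\qquad\mbox{with $c_i\in\mZ$ and $c_{k+1}=1$.}
\end{equation}

\begin{lemma}\label{LemKappa}
Let $N$ be even. If $2\le2\ell-2\le N$, the radical of $\Delta(\vac)$ is $L(\kappa)$ for $\kappa:=(2\ell-2,-q^\ell)$, and the class of $\kappa$ is regular. Otherwise $\Delta(\vac)$ is simple.
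\end{lemma}
\begin{proof}
The radical $R$ satisfies $R(0)=0$. By \ref{DefA}, none of its composition factors vanishes at $N$. Since $R(N)$ is zero or simple, so is $R$. By \eqref{eqMeander}, it is non-zero precisely in the stated range, and then it equals $L(2\ell-2,z)$ for some $z$.

If $\ell=2$, the space $R(2)$ is spanned by the cup, so $z=1=-q^2$. If $\ell>2$, we use that $F$ and $\bar F$ act by $\delta$. This gives $a,b\in\{-q,-q^{-1}\}$ for the label of $R$. Then $a/b=q^{2\ell-2}$ forces $a=-q^{-1}$ and $b=-q$, so $z=-q^\ell$. In both cases $a^{-2}=b^2=q^2\ne1$.
\end{proof}

We extend $\le$ to $\Lambda$ by declaring that $\mu<\vac$ if and only if $\kappa$ is defined and $\mu\le\kappa$. All composition factors of $\Delta(\lambda)$ and $\nabla(\lambda)$ then have labels $\le\lambda$. By reciprocity, $(A,\le)$ is quasi-hereditary. In particular, $A$ is semisimple when $\ell=\infty$.

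\section{Periodic chains}\label{SecChain}

\subsection{Definitions}

\subsubsection{}\label{DefChain}
Let $V$ be a super vector space of dimension $(m|n)$. We assume that $d:=m+n\ge3$ and take $\delta=m-n$.
\begin{itemize}
\item The \emph{general linear chain}, for even $N$, is the $A^+$-module $H$ with $H(t)=(V\otimes V^\ast)^{\otimes t/2}$.
\item The \emph{orthosymplectic chain}, for $V$ equipped with a non-degenerate even supersymmetric form, is the $A$-module $H$ with $H(t)=V^{\otimes t}$. Here $n$ is even.
\end{itemize}
The actions are the restrictions of the usual actions of the oriented and unoriented Brauer categories. Caps and cups act by evaluation and coevaluation, and permutations act with the Koszul sign rule. The space of states of the physical chain is $H(N)$. Whenever we treat both chains at once, we omit the superscript $+$.

\subsubsection{}\label{DefWords}
We choose a homogeneous basis of $V$ indexed by the \emph{letters} $1,\ldots,d$, and an involution $x\mapsto x'$ of the letters, such that the cap pairs $x$ only with $x'$. For the general linear chain we use the dual basis of $V^\ast$, and $x'=x$. For the orthosymplectic chain we can and do arrange that $1'=2$, since $m\ge2$ or $n\ge2$.

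The space $H(t)$ has a basis of words, with positions indexed by $\mZ/t$. The image of the cup at positions $i,i+1$ is spanned by the following vectors. We fix the letters at all other positions and take a sum, with non-zero coefficients, of the $d$ words with letters $x,x'$ at $i,i+1$. Every diagram from a smaller object factors through such a cup, so $\overline H(t)$ is the quotient by these vectors.

\subsection{The tilting property}

\begin{thm}\label{ThmTilt}
For all $N$ and all $d\ge3$, the module $H$ is a complete tilting module.
\end{thm}

The proof rests on two lemmas. The first is a variant of the positive matching decompositions of Conca and Welker \cite{CW}. For $t\ge3$, let $\Gamma$ be the graph with vertex set $\mZ/t\times\{1,\ldots,d\}$ in which $(i,x)$ is joined to $(i+1,x')$. We say that this edge lies \emph{over} $i$. Thus $\Gamma$ is a $d$-sheeted cover of the $t$-cycle. A real function on the vertices gives each edge a \emph{weight}, the sum of the values at its ends.

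\begin{lemma}\label{LemWeights}
There are pairwise disjoint edges $\gamma_i$ over $i$, for $i\in\mZ/t$, and a function on the vertices of $\Gamma$, such that $\gamma_i$ has larger weight than every other edge over $i$.
\end{lemma}
\begin{proof}
The components of $\Gamma$ are cycles. On an odd cycle any edge weights can be realised. On an even cycle they can be realised when their alternating sum is zero. Suppose that some disjoint edges of a cycle are chosen, and that they do not form a perfect matching. If the cycle is even, each of its two alternating classes of edges contains an edge which is not chosen. So in either case we can give weight $1$ to the chosen edges and negative weights to the others.

Let $t$ be odd. Choose disjoint edges $\gamma_i$ one at a time. This is possible, since each has to avoid at most two of the $d$ edges over $i$. The components have one or two sheets, so there are at least two of them. If all $\gamma_i$ lie in one component, move $\gamma_1$ to another. An even component has $2t$ vertices, so now no component is perfectly matched. We apply the first paragraph to each of them.

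Let $t$ be even. Then $\Gamma$ consists of $t$-cycles $\Gamma_1,\ldots,\Gamma_d$. Take $\gamma_i$ in $\Gamma_1$ for odd $i$, take $\gamma_0$ in $\Gamma_2$, and take the remaining $\gamma_i$ in $\Gamma_3$. Use the zero function on $\Gamma_1$ and apply the first paragraph to the other components. For odd $i$, the edge $\gamma_i$ has weight $0$ and the other edges over $i$ have negative weight. For even $i$, it has weight $1$ and the others have weight at most $0$.
\end{proof}

\begin{lemma}\label{LemBound}
We have $\dim\overline H(2)=C_2(d)+1$, and $\dim\overline H(t)\le C_t(d)$ for all other $t>0$.
\end{lemma}
\begin{proof}
For $t=1$ and $t=2$ the dimensions are $d$ and $d^2-1$. Let $t\ge3$. A word selects one vertex of $\Gamma$ at each position, and we define its weight by summing the function of Lemma~\ref{LemWeights} over these vertices. By \ref{DefWords}, a word which contains both ends of some $\gamma_i$ is equal in $\overline H(t)$ to a combination of words of smaller weight. Hence $\overline H(t)$ is spanned by the words which contain no $\gamma_i$.

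No word contains both $\gamma_i$ and $\gamma_{i+1}$, as these edges prescribe different letters at position $i+1$. The $t$-cycle has $\frac{t}{t-k}\binom{t-k}{k}$ matchings with $k$ edges. By inclusion and exclusion, the number of words which contain no $\gamma_i$ is
$$\sum_{0\le k\le t/2}(-1)^k\frac{t}{t-k}\binom{t-k}{k}d^{\,t-2k}\;=\;C_t(d).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTilt}]
By Lemma~\ref{LemBound} and \eqref{eqCheb}, the right-hand side in Lemma~\ref{LemCrit}(i) is at most $d^s=\dim H(s)$. So equality holds and $H$ has a $\Delta$-flag. In the dual basis of the right module $H^\ast$, the transposes of the caps have the form described in \ref{DefWords}. The same argument shows that $H^\ast$ is filtered by right standard modules. Hence $H$ has a $\nabla$-flag and is tilting.

For completeness we use Lemma~\ref{LemCrit}(ii). There is nothing to check for $t\le1$. For $t\ge2$, consider the words in which no letter $x$ is cyclically followed by $x'$. They are killed by all caps and do not occur in the image of any cup. Their span is thus a subrepresentation of $H^\circ(t)$ which embeds in $\overline H(t)$. It contains $1212\cdots1213$ for the general linear chain, and $11\cdots13$ for the orthosymplectic chain. For $t=2$ both words are to be read as $13$. The rotation group has a free orbit through this word, so each of its characters occurs.
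\end{proof}

\begin{rem}
The hypothesis $d\ge3$ cannot be dropped. A complete tilting module is faithful, and the $\mathfrak{gl}(1|1)$ chain is not faithful in general, see \cite{GRS,GRSV}.
\end{rem}

\subsection{Standard multiplicities}
We set $D_\lambda=(H:\Delta(\lambda))$, so $D_\vac=1$. Let $d_e=d$ for odd $e$ and $d_e=\delta$ for even $e$. The numbers below are familiar from the semisimple theory and from torus partition functions, see \cite{Jo,RS,JRS}. We check that they are the multiplicities in our filtration.

\begin{prop}\label{PropD}
For the orthosymplectic and the general linear chain respectively,
$$D_{(t,z)}=\frac1t\sum_{k=1}^{t}z^{-k}\,C_{\gcd(k,t)}\big(d_{t/\gcd(k,t)}\big),\qquad
D_{[j,P]}=\frac1j\sum_{k=1}^{j}P^{-k}\,C_{2\gcd(k,j)}\big(d_{j/\gcd(k,j)}\big),$$
except that $1$ must be added for the labels $(2,-1)$ and $[1,1]$.
\end{prop}
\begin{proof}
Fix a rotation of the cylinder of order $e$. Whenever it induces an element of the rotation group of $s>0$, call that element $g_s$ and put $r=s/e$. As a permutation, $g_s$ is a product of $r$ disjoint $e$-cycles. Its ordinary trace on $H(s)$ is therefore $(m+(-1)^{e-1}n)^r=d_e^r$.

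We compute this trace again from the $\Delta$-flag. For $t>0$, the orbits of monic diagrams $x:t\to s$ which are fixed by $g_s$ are pulled back along the $e$-fold cover of the cylinder. There are $\beta(r,t/e)$ of them, and $g_sx=xg_t$ for each. So the layer with $t$ through strings contributes $\beta(r,t/e)$ times the trace of $g_t$ on $\overline H(t)$.

For the vacuum layer, draw a diagram $0\to s$ in a disc. Its regions are the vertices of a tree whose edges are the arcs. The augmented chain complexes of all these trees add up to an exact sequence of $G_s$-modules
$$0\to\Delta(2,-1)(s)\to W\to\Delta(\vac)(s)\to0.$$
Here $W$ has as basis the diagrams with a marked region, that is, the non-crossing pairings in a punctured disc up to isotopy. The element $g_s$ fixes $\beta(r,0)$ of these.

Let $\psi_t$ be the trace of $g_t$ on $\overline H(t)$, diminished by $(-1)^{e-1}$ when $t=2$. We have shown that $d_e^r=\beta(r,0)+\sum_{k>0}\beta(r,k)\psi_{ek}$. Induction and \eqref{eqCheb} give $\psi_{ek}=C_k(d_e)$. The proposition follows by orthogonality of characters.
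\end{proof}

\section{Tilting characters}\label{SecTilt}

\subsection{The character formula}
In this section $\delta\in\mC$ is arbitrary. Recall that $(T(\lambda):\Delta(\mu))=0$ unless $\mu\le\lambda$.

\begin{thm}\label{ThmChar}
\begin{enumerate}
\item[(i)] If $\mu\le\lambda\ne\vac$, then $(T(\lambda):\Delta(\mu))=1$.
\item[(ii)] If $\mu<\vac$, then $(T(\vac):\Delta(\mu))=|\dist(\kappa,\mu)-1|$.
\item[(iii)] For even $N$, the restrictions of $T(2j,z)$ and $T(\vac)$ to $A^+$ are the indecomposable tilting modules with labels $[j,z^2]$ and $\vac$.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are proved in Subsections~\ref{SubProj} and~\ref{SubVac}.

\begin{proof}[Proof of Theorem~\ref{ThmChar}(iii)]
By \ref{DefSt}, the restriction of a tilting module $M$ is tilting. By Lemma~\ref{LemCrit}(ii), the number of its indecomposable summands is the sum over $t$ of the ranks of $M^\circ(t)\to\overline M(t)$. These maps are the same for $A$ and $A^+$, because a diagram which is not oriented becomes oriented after composition with $u$ at its smaller end. So indecomposability is preserved, and the highest standard module identifies the label.
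\end{proof}

\subsection{Deformation}
Let $\cO=\mC[[h]]$, with fraction field $K$. We replace $v$ by $v\exp(h)$, and change $q$ and $\delta$ accordingly, but we do not deform the roots of unity $z$. This gives a split quasi-hereditary $\cO$-algebra $A_\cO$ with poset $(\Lambda,\le)$ and central elements $F,\bar F$. By Theorem~\ref{ThmGL}(iii) and \eqref{eqMeander}, the algebra $K\otimes A_\cO$ is split semisimple. Lattices and their extensions to $K$ carry subscripts $\cO$ and $K$. A module without subscript is an $A$-module, regarded as an $A_\cO$-module killed by $h$.

\begin{lemma}\label{LemCoker}
If $\kappa$ is defined, the canonical map $\Delta_\cO(\vac)\to\nabla_\cO(\vac)$ is injective with cokernel $L(\kappa)$.
\end{lemma}
\begin{proof}
The map is an isomorphism over $K$, so it is injective. Its cokernel $Q$ satisfies $Q/hQ\simeq L(\kappa)$, by Lemma~\ref{LemKappa} and duality. By Nakayama's lemma, $Q$ is generated by $Q(2\ell-2)$. For $k=\ell-1$, the determinant \eqref{eqMeander} vanishes to first order in $h$. So $Q(2\ell-2)$, and with it $Q$, is killed by $h$.
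\end{proof}

\subsection{The projective module of an interval}\label{SubProj}

\subsubsection{}
Fix $\mu\le\lambda\ne\vac$, and put $I=[\mu,\lambda]$ and $r=\dist(\lambda,\mu)$. Let $B$ be the $\cO$-algebra of the interval $I$, with primitive idempotents $e_\nu$, as in \ref{AppInt}. By Theorem~\ref{ThmGL}(i) and reciprocity, $P_\cO(\mu)=Be_\mu$ contains each $\Delta_\cO(\nu)$, for $\nu\in I$, exactly once. Hence
$$Z_I:=e_\mu Be_\mu$$
is a local subalgebra of full rank in the algebra $\cO^I$ of functions on $I$. We write $\chi_\nu\in\cO^I$ for the characteristic function of $\nu$. The centre of $B$ maps to $Z_I$, by recording its eigenvalues on the standard modules.

\subsubsection{}\label{DefXi}
Let $(a,b)$ be as in \ref{DefType}. The elements $F-a-a^{-1}$ and $\bar F-b-b^{-1}$ lie in the radical of $B$, so power series in them converge to central elements. If $a^2\ne1$, the series $a\exp(x)+a^{-1}\exp(-x)-a-a^{-1}$ has a compositional inverse. If $a^2=1$, it has one as a series in $x^2$.

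Suppose that the class is regular. Then $F$ acts on $\Delta_\cO(\nu)$ by $a\exp(\tau_\nu h)+a^{-1}\exp(-\tau_\nu h)$, so some central element acts by $\tau_\nu h$ for every $\nu$. In the same way, $\bar F$ yields a central element which acts by $\tau_\nu h$ in type I and by $-\tau_\nu h$ in type II. Half their sum and half their difference are central elements $\xi,\eta$ with
$$(\xi(\nu),\eta(\nu))=\begin{cases}(\tau_\nu h,\,0)&\mbox{in type I,}\\(0,\,\tau_\nu h)&\mbox{in type II.}\end{cases}$$
If exactly one of $a^2,b^2$ equals $1$, we similarly obtain a central element $\zeta$ with $\zeta(\nu)=\pm t_\nu h$. If both equal $1$, we obtain one with $\zeta(\nu)=t_\nu^2h^2$. We put $c=2r$ in this last case, and $c=r$ in all other cases.

\begin{prop}\label{PropZ}
The $\cO$-algebra $Z_I$ is generated by $\xi$ and $\eta$ if the class is regular, and by $\zeta$ if it is singular. The socle of $Z_I/hZ_I$ is one-dimensional, and $Z_I\cap K\chi_\lambda=\cO h^c\chi_\lambda$.
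\end{prop}

We first bound the intersection from one side.

\begin{lemma}\label{LemJantzen}
We have $h^{c-1}\chi_\lambda\notin Z_I$.
\end{lemma}
\begin{proof}
The heredity ideal $Be_\lambda B$ is a pure sublattice of $B$. Hence $Z_I\cap K\chi_\lambda$ is spanned by $xy$, where $x$ and $y$ generate the rank one lattices $e_\mu Be_\lambda$ and $e_\lambda Be_\mu$. Write $yx=\gamma e_\lambda$ with $\gamma\in\cO$. From $(xy)^2=\gamma xy$ we get $xy=\gamma\chi_\lambda$. The scalar $\gamma$ describes the map $e_\mu\Delta_\cO(\lambda)\to e_\mu\nabla_\cO(\lambda)$. For $\nu\le\lambda$, let $j(\nu)$ be the index of the layer of the Jantzen filtration of the $A$-module $\Delta(\lambda)$ which contains $L(\nu)$. The valuation of $\gamma$ is then $j(\mu)$, and we must show that $j(\mu)\ge c$.

The Jantzen layers are self-dual and multiplicity free. Since the duality fixes the simple modules, they are semisimple. The submodule $\Delta(\nu)\subset\Delta(\lambda)$ of Theorem~\ref{ThmGL}(ii) lies in the $j(\nu)$-th term of the filtration, so its radical lies in the next term. Thus $\nu'<\nu$ implies $j(\nu')>j(\nu)$, and $j(\mu)\ge r$.

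It remains to treat $a^2=b^2=1$. Then $\lambda=(t,z)$ has $z^2=\pm1$. The factors in Theorem~\ref{ThmGL}(iii) which vanish at $h=0$ are those with $k=t_\nu$ for some $\nu<\lambda$, and each vanishes to second order. For every $s\in\cN$ we find
$$\sum_{\nu<\lambda}j(\nu)\dim L(\nu)(s)=2\sum_{\nu<\lambda}\dim\Delta(\nu)(s)=\sum_{\nu<\lambda}2\dist(\lambda,\nu)\dim L(\nu)(s).$$
The $t_\nu$ are distinct. Taking $s=t_\nu$ in increasing order gives $j(\nu)=2\dist(\lambda,\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropZ}]
We may assume that $r\ge1$. Let $Z'\subset Z_I$ be generated by the stated elements. They separate the points of $I$, so $Z'$ has rank $|I|$.

In the singular case, $Z'\simeq\cO[x]/\prod_{\nu}(x-\zeta(\nu))$, and so $Z'/hZ'\simeq\mC[x]/(x^{r+1})$. The element $\prod_{\nu\ne\lambda}(\zeta-\zeta(\nu))$ is a non-zero complex multiple of $h^c\chi_\lambda$.

In the regular case, let $\sigma_1,\ldots,\sigma_r$ and $\sigma'_1,\ldots,\sigma'_r$ be the values of $\tau$ on the elements of types I and II. Then
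$$\xi\eta=0\qquad\mbox{and}\qquad\prod_{i=1}^r\big(h-\xi/\sigma_i-\eta/\sigma_i'\big)=0\qquad\mbox{in }Z_I.$$
The algebra presented by these relations is spanned over $\cO$ by the $2r$ elements $1,\xi,\ldots,\xi^r,\eta,\ldots,\eta^{r-1}$. It is therefore $Z'$, and
$$Z'/hZ'\simeq\mC[x,y]/(xy,\;y^r-\alpha x^r)\qquad\mbox{for some }\alpha\ne0.$$
Say that $\lambda$ has type I and $\tau_\lambda=\sigma_1$. Then $\xi\prod_{i\ge2}(h-\xi/\sigma_i-\eta/\sigma'_i)$ is a non-zero complex multiple of $h^c\chi_\lambda$. Type II is symmetric.

In all cases, $Z'/hZ'$ is local with one-dimensional socle, and $h^c\chi_\lambda\in Z'$. The class of $h^c\chi_\lambda$ lies in this socle, since the generators take values in $h\cO$. By Lemma~\ref{LemJantzen}, its image in $Z_I/hZ_I$ is non-zero. So $Z'/hZ'\to Z_I/hZ_I$ is injective, and bijective by dimension. Nakayama's lemma gives $Z'=Z_I$, and all claims follow.
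\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmChar}(i)]
We work over $B/hB$. By Theorem~\ref{ThmGL}, a non-zero submodule of $\Delta(\nu)$ contains some $\Delta(\nu')$, and hence $\Delta(\mu)=L(\mu)$. So the socle of $P(\mu)$ is a sum of copies of $L(\mu)$. The endomorphisms of $P(\mu)$ which factor through its head lie in the socle of $\End(P(\mu))=Z_I/hZ_I$. By Proposition~\ref{PropZ}, the socle of $P(\mu)$ is therefore simple.

Thus $P(\mu)$ embeds in the injective hull of $L(\mu)$, which has the same composition factors by duality. So $P(\mu)$ is projective and injective. It is then an indecomposable tilting module with highest label $\lambda$. By \ref{AppO} we conclude that
\begin{equation}\label{eqPT}
T_\cO(\lambda)\simeq P_\cO(\mu)\qquad\mbox{over the interval }[\mu,\lambda].
\end{equation}
In particular $(T(\lambda):\Delta(\mu))=1$.
\end{proof}

\subsection{The vacuum module}\label{SubVac}

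\subsubsection{}\label{DefPhi}
Fix $\mu\le\kappa$, and put $I=[\mu,\kappa]$ and $r=\dist(\kappa,\mu)$. Let $I_k$ be the set of $\nu\in I$ with $\dist(\kappa,\nu)=k$. It has two elements for $0<k<r$, and one for $k\in\{0,r\}$. In this subsection all modules are taken over the $\cO$-algebra of the interval $[\mu,\vac]=I\cup\{\vac\}$.

For a tilting lattice $T$, let $\phi(T)$ be the quotient of $\Hom(T_\cO(\mu),T)$ by the morphisms which are not split injective. This is an additive functor to complex vector spaces, it sends multiplication by $h$ to zero, and $\dim\phi(T)$ is the multiplicity of $T_\cO(\mu)$ in $T$. By \ref{AppO}, every bounded complex $M$ of modules is isomorphic in the derived category to a bounded complex $T^\bullet$ of tilting lattices. We set
$$\Phi^i(M)=H^i(\phi(T^\bullet)).$$
This is a cohomological functor. It counts the copies of $T_\cO(\mu)$ in a minimal tilting complex, compare \cite{Gr}. Its Euler characteristic is the coefficient of $[T_\cO(\mu)]$ when $[M]$ is expanded in the basis of indecomposable tilting lattices.

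\begin{prop}\label{PropPhi}
For $r\ge1$, the graded space $\Phi^\bullet(L(\kappa))$ has a basis with one vector in each of the degrees
$$r-2k\quad(0\le k\le r-1)\qquad\mbox{and}\qquad r-2k-1\quad(1\le k\le r).$$
For $r=0$ it has one basis vector in each of the degrees $0$ and $-1$.
\end{prop}

To prove this we resolve $L(\kappa)$ by standard modules, and those by tilting lattices.

\subsubsection{Two resolutions}\label{Res}
Let $P$ be the projective lattice $P_\cO(\mu)$ of the interval $I$, so $K\otimes P=\bigoplus_{\pi\in I}\Delta_K(\pi)$. For $\nu\in I$, equation \eqref{eqPT} and \ref{AppInt} identify $T_\cO(\nu)$ with the image of $P$ in $\bigoplus_{\pi\le\nu}\Delta_K(\pi)$. This gives compatible projections $T_\cO(\nu)\to T_\cO(\nu')$ for $\nu'\le\nu$. We have $e_\mu T_\cO(\nu)=Z_{[\mu,\nu]}$ and $\Delta_\cO(\nu)=T_\cO(\nu)\cap\Delta_K(\nu)$. By Proposition~\ref{PropZ}, the lattice $e_\mu\Delta_\cO(\nu)$ is spanned by
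$$g_\nu:=h^{\dist(\nu,\mu)}\chi_\nu.$$
By Theorem~\ref{ThmGL}, the space $\Hom(\Delta(\nu'),\Delta(\nu))$ is spanned by an injection $\iota$, for $\nu'\le\nu$. We normalise it so that it sends the class of $g_{\nu'}$ to that of $g_\nu$. These injections are compatible with composition.

Choose signs $\sgn(\nu)$, for $\nu\in I$, which are opposite on the two elements of $I_k$ whenever $0<k<r$. For $\nu\in I_k$ we consider the complex
$$C(\nu):\qquad T_\cO(\nu)\to\bigoplus_{\pi\in I_{k+1}}T_\cO(\pi)\to\cdots\to T_\cO(\mu),$$
in degrees $0,\ldots,r-k$. Each component leaving $T_\cO(\pi)$ is $\sgn(\pi)$ times the projection. A $\Delta$-flag of $P$, ordered along a linear extension of $I$, induces compatible flags on all terms. For $\pi<\nu$, the layer of $C(\nu)$ belonging to $\pi$ is $\Delta_\cO(\pi)$ tensored with a complex
\begin{equation}\label{eqSmall}
0\to\mC\to\mC^2\to\cdots\to\mC^2\to\mC\to0
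\end{equation}
in which all inner maps have rank one. This complex is exact. Hence $C(\nu)$ is a coresolution of $\Delta_\cO(\nu)$.

Similarly, we have the complex
\begin{equation}\label{eqBGG}
0\to\Delta(\mu)\to\cdots\to\bigoplus_{\nu\in I_1}\Delta(\nu)\to\Delta(\kappa)\to0,
\end{equation}
in which each component arriving at $\Delta(\nu)$ is $\sgn(\nu)\iota$. For $\pi\ne\kappa$, applying $e_\pi$ gives the transpose of a complex \eqref{eqSmall}. So \eqref{eqBGG} is a resolution of $L(\kappa)$.

\subsubsection{}\label{PhiDelta}
Let $\nu\in I_k$ and $p=r-k$. The complex $C(\nu)$ shows that $\Phi^\bullet(\Delta_\cO(\nu))$ is $\phi(T_\cO(\mu))=\mC$, placed in degree $p$. Now consider
\begin{equation}\label{eqBock}
0\to\Delta_\cO(\nu)\xrightarrow{\,h\,}\Delta_\cO(\nu)\to\Delta(\nu)\to0.
\end{equation}
Since $\Phi^\bullet(h)=0$, the space $\Phi^i(\Delta(\nu))$ vanishes unless $i\in\{p-1,p\}$. We identify it with $\mC$ by the reduction map for $i=p$, and by the connecting map for $i=p-1$.

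\begin{lemma}\label{LemRank}
For $0\le k<r$ and $p=r-k$, the differential of \eqref{eqBGG} induces a map of rank one
$$\bigoplus_{\nu'\in I_{k+1}}\Phi^{p-1}(\Delta(\nu'))\;\to\;\bigoplus_{\nu\in I_k}\Phi^{p-1}(\Delta(\nu)).$$
\end{lemma}
\begin{proof}
We show that each matrix entry is the product of a non-zero number which depends only on $\nu$ and one which depends only on $\nu'$.

Fix $\nu$ and $\nu'$, and let $E=T_\cO(\nu)\cap(\Delta_K(\nu)\oplus\Delta_K(\nu'))$. Exactness of $C(\nu)$ in degree one gives an exact sequence
\begin{equation}\label{eqE}
0\to\Delta_\cO(\nu)\to E\to\Delta_\cO(\nu')\to0,
\end{equation}
in which the surjection is the projection, that is, $\sgn(\nu)$ times the differential. Up to this sign and the sign convention for shifts, its extension class is the inclusion of $C(\nu')$ as a subcomplex of $C(\nu)$ starting in degree one. That inclusion is the identity on the last term $T_\cO(\mu)$. So the connecting map $\Phi^{p-1}(\Delta_\cO(\nu'))\to\Phi^p(\Delta_\cO(\nu))$ is $\pm\sgn(\nu)$, where the sign $\pm$ depends only on $p$.

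The labels $\nu$ and $\nu'$ have opposite types. One of $\xi/\tau_\nu$ and $\eta/\tau_\nu$ therefore acts by $h$ on $\Delta_K(\nu)$ and by zero on $\Delta_K(\nu')$. It defines a morphism $\psi:E\to\Delta_\cO(\nu)$, and hence a morphism from \eqref{eqE} to \eqref{eqBock} which is the identity on the left. On the right it is the reduction map followed by $\theta\iota$, for some $\theta\in\mC$. Naturality of the connecting maps gives
\begin{equation}\label{eqTheta}
\theta\cdot\Phi^{p-1}(\iota)=\pm\sgn(\nu).
\end{equation}

We compute $\theta$. The set $[\mu,\nu]\setminus\{\nu,\nu'\}$ has $p-1$ elements of each type. Let $\sigma_i$ and $\sigma'_i$ be the values of $\tau$ on those of types I and II, and put
$$f=\prod_{i=1}^{p-1}\big(h-\xi/\sigma_i-\eta/\sigma'_i\big)\;\in\;Z_{[\mu,\nu]}=e_\mu T_\cO(\nu).$$
This function vanishes outside $\{\nu,\nu'\}$, so it lies in $E$. Its remaining values are $f(\nu)=x_\nu h^{p-1}$ and $f(\nu')=y_{\nu'}h^{p-1}$, where
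$$x_\nu=\prod_{\pi\in I_{k+2}\cup I_{k+4}\cup\cdots}\Big(1-\frac{\tau_\nu}{\tau_\pi}\Big),\qquad
y_{\nu'}=\prod_{\substack{\pi\in I_{k+1}\cup I_{k+3}\cup\cdots\\ \pi\ne\nu'}}\Big(1-\frac{\tau_{\nu'}}{\tau_\pi}\Big).$$
These numbers are non-zero, because $\tau$ is injective on each type. The element $f$ projects to $y_{\nu'}g_{\nu'}$, while $\psi(f)=x_\nu g_\nu$. Hence $\theta=x_\nu/y_{\nu'}$. By \eqref{eqTheta}, the matrix in the lemma is $\pm(y_{\nu'}/x_\nu)_{\nu,\nu'}$, which has rank one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropPhi}]
For $r=0$ we have $L(\kappa)=\Delta(\kappa)$, and \ref{PhiDelta} applies. For $r\ge1$, the resolution \eqref{eqBGG} gives a spectral sequence
$$E_1^{-k,i}=\bigoplus_{\nu\in I_k}\Phi^i(\Delta(\nu))\;\Longrightarrow\;\Phi^{i-k}(L(\kappa)).$$
By \ref{PhiDelta}, the non-zero entries are those with $i\in\{r-k,r-k-1\}$, and they have dimension $|I_k|$. For degree reasons, the only differentials which can be non-zero are the maps $d_1:E_1^{-k-1,r-k-1}\to E_1^{-k,r-k-1}$ of Lemma~\ref{LemRank}. These have rank one. So the entry with $i=r-k$ leaves one dimension for $0\le k\le r-1$ and none for $k=r$. The entry with $i=r-k-1$ leaves one dimension for $1\le k\le r$ and none for $k=0$.
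\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmChar}(ii)]
Let $X=T_\cO(\vac)/\Delta_\cO(\vac)$, and let $Y$ be the kernel of $T_\cO(\vac)\to\nabla_\cO(\vac)$. By Lemma~\ref{LemCoker}, the composite $Y\to T_\cO(\vac)\to X$ fits into an exact sequence
$$0\to Y\to X\to L(\kappa)\to0.$$
The first map induces zero on $\Phi^\bullet$, because $\Phi^\bullet(T_\cO(\vac))=0$. The lattice $X$ has a $\Delta$-flag and $Y$ has a $\nabla$-flag. By \ref{AppO}, we have $\Phi^i(X)=0$ for $i<0$ and $\Phi^i(Y)=0$ for $i>0$. Hence $\Phi^\bullet(X)$ is the part of $\Phi^\bullet(L(\kappa))$ in non-negative degrees.

By Proposition~\ref{PropPhi}, its Euler characteristic is $1$ for $r=0$, and $(-1)^r(\lfloor r/2\rfloor+1-\lfloor(r-1)/2\rfloor)$ for $r\ge1$. In other words, it equals
\begin{equation}\label{eqEps}
\varepsilon(r):=\begin{cases}1&\mbox{if }r=0,\\-1&\mbox{if $r$ is odd,}\\2&\mbox{if $r>0$ is even.}\end{cases}
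\end{equation}
Passing to the interval $[\mu,\vac]$ does not change the coefficient of $[T(\mu)]$, by \ref{AppInt}. Letting $\mu$ vary, we obtain in the Grothendieck group of $A$
\begin{equation}\label{eqVac}
[T(\vac)]=[\Delta(\vac)]+\sum_{\mu\le\kappa}\varepsilon(\dist(\kappa,\mu))\,[T(\mu)].
\end{equation}
By part (i), the multiplicity of $\Delta(\mu)$ is thus $1$ for $r=0$, and $\varepsilon(0)+2\sum_{k=1}^{r-1}\varepsilon(k)+\varepsilon(r)$ for $r\ge1$. The latter sum is zero for $r=1$ and increases by $\varepsilon(r)+\varepsilon(r+1)=1$ at each step. So it equals $r-1$.
\end{proof}

\section{Applications to spin chains and their symmetries}\label{SecApp}

We return to the two chains of \ref{DefChain}, with $d\ge3$, and again omit the superscript $+$. By Theorem~\ref{ThmTilt} we can write $H\simeq\bigoplus_\lambda T(\lambda)^{\oplus M_\lambda}$, with all $M_\lambda\ge1$.

\subsection{The Read--Saleur algebra}
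The symmetry algebra of \cite{RS} is $S=\End_J(H(N))$.

\begin{lemma}\label{LemS}
Restriction to $H(N)$ gives an isomorphism $\End_A(H)\to S$.
\end{lemma}
\begin{proof}
By \ref{DefA}, an element of $S$ extends uniquely to an endomorphism $\varphi$ of $\bigoplus_{t>0}H(t)$ which commutes with all morphisms between non-zero objects. This settles the case of odd $N$. For even $N$, the map $\varphi$ commutes with the rank one operator $\cup\circ\cap$ on $H(2)$. So there is a unique scalar $c$ with $\varphi\circ\cup=c\,\cup$ and $\cap\circ\varphi=c\,\cap$. Every diagram between $0$ and a non-zero object factors through this cup or cap. Hence $\varphi$ extends uniquely to $H$, by letting it act as $c$ on $H(0)$.
\end{proof}

\begin{thm}\label{ThmRS}
\begin{enumerate}
\item[(i)] The algebra $S$ is quasi-hereditary, of dimension $\sum_\lambda D_\lambda^2$, and $S^{\mathrm{op}}$ is a Ringel dual of $A$. For each of the two chains, its Morita class depends only on $N$ and $\delta$.
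\item[(ii)] The action gives an isomorphism $J\to\End_S(H(N))$.
\item[(iii)] The standard $S$-module with label $\mu$ is the $\mu$-eigenspace of the rotation group in the space $H^\circ(t_\mu)$ of tensors killed by all caps. It has dimension $D_\mu$. The simple $S$-module with label $\lambda$ has dimension $M_\lambda$. It occurs in this standard module with the multiplicity $(T(\lambda):\Delta(\mu))$ given by Theorem~\ref{ThmChar}.
\end{enumerate}
\end{thm}
\begin{proof}
We apply \ref{AppRingel} to $H$, using Theorem~\ref{ThmTilt} and Lemma~\ref{LemS}. By duality, the standard and costandard multiplicities of a tilting module agree. This gives (i) and (iii). It also gives $A\simeq\End_S(H)$, and multiplying by $1_N$ on both sides yields (ii).
\end{proof}

\begin{rem}
For $|\delta|\ge3$ the algebras are semisimple, and Theorem~\ref{ThmRS} reduces to the Schur--Weyl duality of \cite{RS}. For $|\delta|\le2$, cellularity of $S$ is indicated in \cite{RS}, and faithfulness of the action of $J$ is treated in \cite{RS,GRSV}. We have not found the Ringel duality, the surjectivity in (ii) or the decomposition numbers in the literature.
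\end{rem}

\subsection{Decomposition of the chain}
We put $\varepsilon_\mu=\varepsilon(\dist(\kappa,\mu))$ if $\mu<\vac$, with $\varepsilon$ as in \eqref{eqEps}, and $\varepsilon_\mu=0$ otherwise. For the general linear chain we introduce the auxiliary numbers $D_{(2j,z)}:=\frac12D_{[j,z^2]}$.

\begin{thm}\label{ThmDec}
The $J$-modules $T(\lambda)(N)$ are indecomposable and pairwise non-isomorphic, and $H(N)$ is their direct sum with multiplicities $M_\lambda\ge1$. For even $N$ we have $M_\vac=1$. For an unoriented label $\mu\ne\vac$, set
$$\widetilde M_\mu\;=\;\sum_{\mu\le\lambda\ne\vac}\mob(\mu,\lambda)\,D_\lambda\;-\;\varepsilon_\mu,$$
with $\mob$ as in \eqref{eqMob} and $D_\lambda$ as in Proposition~\ref{PropD}. Then $M_\mu=\widetilde M_\mu$ for the orthosymplectic chain, and $M_{[j,z^2]}=\widetilde M_{(2j,z)}+\widetilde M_{(2j,-z)}$ for the general linear chain.
\end{thm}
\begin{proof}
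The first sentence follows from Lemma~\ref{LemS}, since the endomorphism algebra of a module determines its decomposition. By Theorem~\ref{ThmChar}(i) and M\"obius inversion, we have $[\Delta(\lambda)]=\sum_{\mu\le\lambda}\mob(\mu,\lambda)[T(\mu)]$ for $\lambda\ne\vac$. Substitute this and \eqref{eqVac} into $\sum_\lambda D_\lambda[\Delta(\lambda)]$, where the sum is over the unoriented labels. For the orthosymplectic chain this sum is $[H]$. For the general linear chain its restriction to $A^+$ is $[H]$, and we use Theorem~\ref{ThmChar}(iii). The classes of the indecomposable tilting modules are linearly independent, so the formulas follow.
\end{proof}

\begin{rem}
Let $x\in J$, for instance a Hamiltonian or a transfer matrix with arbitrary couplings. Since all $M_\lambda$ are positive, the eigenvalues of $x$ on $H(N)$ and the sizes of the Jordan blocks at each eigenvalue are the same for all $(m|n)$ with $m-n=\delta$ and $m+n\ge3$. Only the numbers of blocks change.
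\end{rem}

\subsection{The critical general linear chains}
We spell out Theorem~\ref{ThmDec} for $|\delta|\le2$. For all labels $\mu$ which are not listed, $M_\mu=D_\mu$.

\subsubsection{The case $\delta=\pm1$}
Let $\omega$ be a primitive third root of unity. For $k\ge0$, put
$$R_{2k}=\{[3k+1,1],\,[3k+2,1]\}\qquad\mbox{and}\qquad R_{2k+1}=\{[3k+3,\omega],\,[3k+3,\omega^2]\}.$$
The vacuum module contains $\Delta(\vac)$ and $\Delta[2,1]$ once. For $r\ge1$ it contains each standard module with label in $R_r$ exactly $r-1$ times, and it contains no others. We have $M_{[2,1]}=D_{[2,1]}-1$ and
$$M_\mu=D_\mu+\sum_{k<r}(-1)^{r-k}\sum_{\lambda\in R_k}D_\lambda-\varepsilon(r)\qquad\mbox{for $\mu\in R_r$ with $r\ge1$}.$$
Moreover, $M_{[3k,1]}=D_{[3k,1]}-D_{[3k-3,1]}$ for $k\ge2$. For the $\mathfrak{sl}(2|1)$ chain of percolation the first values are as follows.
$$\begin{array}{c|ccccccc}
\mu&\vac&[1,1]&[2,1]&[3,\omega^{\pm1}]&[4,1]&[5,1]&[6,\omega^{\pm1}]\\\hline
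(T(\vac):\Delta(\mu))&1&0&1&0&1&1&2\\
D_\mu&1&8&23&105&551&3031&17273\\
M_\mu&1&8&22&75&370&2850&13871
\end{array}$$

\subsubsection{The case $\delta=0$}
Put $\mu_j=[j,(-1)^{j-1}]$. Besides $\Delta(\vac)$, the vacuum module contains $\Delta(\mu_1)$ once and $\Delta(\mu_j)$ exactly $2(j-2)$ times for $j\ge2$. We have
$$M_{\mu_j}=D_{\mu_j}+2\sum_{i=1}^{j-1}(-1)^{j-i}D_{\mu_i}-\begin{cases}1&\mbox{if }j=1,\\2\varepsilon(j-1)&\mbox{if }j\ge2,\end{cases}$$
and $M_{[2k,1]}=D_{[2k,1]}-D_{[2k-2,1]}$ for $k\ge2$.

\subsubsection{The case $\delta=\pm2$}
The vacuum module is simple, and $M_{[j,1]}=D_{[j,1]}-D_{[j-1,1]}$ for $j\ge2$.

\begin{rem}
For the $\mathfrak{sl}(2|1)$ chain, the decomposition into tilting modules, the special role of the vacuum and a procedure for finding multiplicities were put forward in \cite[\S4]{GRSV}. In that case our contribution is the proof and the closed formulas. None of our arguments relies on \cite{GRSV}.
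\end{rem}

\appendix

\section{Quasi-hereditary algebras}\label{App}

\subsection{Algebras over a field}
The following results can be found in \cite{Ri} and \cite[Appendix]{Do}.

\subsubsection{}\label{AppField}
Let $(A,\le)$ be a quasi-hereditary algebra over $\mC$. It has simple modules $L(\lambda)$, projective covers $P(\lambda)$, standard modules $\Delta(\lambda)$ and costandard modules $\nabla(\lambda)$. We have the reciprocity $(P(\mu):\Delta(\lambda))=[\nabla(\lambda):L(\mu)]$. If $M$ has a $\Delta$-flag and $M'$ has a $\nabla$-flag, then $\Ext^i(M,M')=0$ for $i>0$, and
$$\dim\Hom(M,M')=\sum_\lambda(M:\Delta(\lambda))\,(M':\nabla(\lambda)).$$
A module with both flags is \emph{tilting}. The indecomposable tilting modules $T(\lambda)$ are indexed by their highest label. The module $T(\lambda)$ has $\Delta(\lambda)$ as a submodule, and the quotient is filtered by modules $\Delta(\mu)$ with $\mu<\lambda$. The dual statement holds for $\nabla(\lambda)$. A tilting module is \emph{complete} if every $T(\lambda)$ is a summand.

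\subsubsection{}\label{AppRingel}
Let $T$ be a complete tilting module and $S=\End_A(T)$. Then $S$ and the Ringel dual $S^{\mathrm{op}}$ are quasi-hereditary, and $A\to\End_S(T)$ is an isomorphism. The standard $S$-modules are the $\Hom_A(\Delta(\mu),T)$. The dimension of the simple $S$-module with label $\lambda$ is the multiplicity of $T(\lambda)$ in $T$. This simple module occurs $(T(\lambda):\nabla(\mu))$ times in $\Hom_A(\Delta(\mu),T)$.

\subsection{Deformations and intervals}

\subsubsection{}\label{AppO}
Let $A_\cO$ be a split quasi-hereditary algebra over $\cO=\mC[[h]]$ with reduction $A$, see \cite[\S4.1]{Ro}. A \emph{lattice} is an $\cO$-free module. The modules $P(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ lift to lattices with the corresponding flags. A lattice is tilting if and only if its reduction is tilting, and it is then a direct sum of lattices $T_\cO(\lambda)$. A lattice with a $\Delta$-flag has a finite coresolution by tilting lattices, and one with a $\nabla$-flag has a finite resolution by them. Tilting lattices have no higher extensions among each other, and $A_\cO$ has finite global dimension. Consequently, the bounded homotopy category of tilting lattices is equivalent to the bounded derived category of $A_\cO$-modules.

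\subsubsection{}\label{AppInt}
Choose orthogonal primitive idempotents $e_\nu$ of $A_\cO$, one for each label. For $\mu\le\lambda$, first divide by the ideal generated by the $e_\nu$ with $\nu\not\le\lambda$. Then multiply on both sides by $e=\sum_{\nu\in[\mu,\lambda]}e_\nu$. The result is the \emph{algebra of the interval} $[\mu,\lambda]$. It is split quasi-hereditary with that interval as its poset. For $\nu\le\lambda$, the exact functor $M\mapsto eM$ sends the simple, standard, costandard and indecomposable tilting objects with label $\nu$ to the corresponding objects of the interval if $\nu\ge\mu$, and to zero otherwise. We keep the same names for them.

Finally, assume that $K\otimes A_\cO$ is semisimple. Let $M$ be a lattice with a $\Delta$-flag, and let $U$ be an upper set of labels. The submodule generated by the $e_\nu M$ with $\nu\in U$ has a $\Delta$-flag with labels in $U$, and the quotient has one with labels outside $U$. This submodule is therefore the intersection of $M$ with the isotypic components of $K\otimes M$ indexed by $U$.

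\begin{thebibliography}{GRSV}

\bibitem[CW]{CW} A.~Conca, V.~Welker, \emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory 13 (2019), 455--484.

\bibitem[Co]{Co} K.~Coulembier, \emph{Ringel duals of Brauer algebras via super groups}, arXiv preprint (2018).

\bibitem[DGG]{DGG} P.~Di Francesco, O.~Golinelli, E.~Guitter, \emph{Meanders and the Temperley--Lieb algebra}, Comm. Math. Phys. 186 (1997), 1--59.

\bibitem[Do]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[GRS]{GRS} A.~M.~Gainutdinov, N.~Read, H.~Saleur, \emph{Bimodule structure in the periodic $g\ell(1|1)$ spin chain}, Nuclear Phys. B 871 (2013), 289--329.

\bibitem[GRSV]{GRSV} A.~M.~Gainutdinov, N.~Read, H.~Saleur, R.~Vasseur, \emph{The periodic $s\ell(2|1)$ alternating spin chain and its continuum limit as a bulk logarithmic conformal field theory at $c=0$}, J. High Energy Phys. 05 (2015), 114.

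\bibitem[GL]{GL} J.~J.~Graham, G.~I.~Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign. Math. 44 (1998), 173--218.

\bibitem[Gr]{Gr} J.~Gruber, \emph{On minimal tilting complexes in highest weight categories}, Algebr. Represent. Theory (2023).

\bibitem[JRS]{JRS} J.~L.~Jacobsen, S.~Ribault, H.~Saleur, \emph{Spaces of states of the two-dimensional $O(n)$ and Potts models}, SciPost Phys. 14 (2023), 092.

\bibitem[Jo]{Jo} V.~F.~R.~Jones, \emph{A quotient of the affine Hecke algebra in the Brauer algebra}, Enseign. Math. 40 (1994), 313--344.

\bibitem[MR]{MR} P.~P.~Martin, S.~Ryom-Hansen, \emph{Virtual algebraic Lie theory: tilting modules and Ringel duals for blob algebras}, Proc. London Math. Soc. 89 (2004), 655--675.

\bibitem[MS]{MS} A.~Morin-Duchesne, Y.~Saint-Aubin, \emph{Jordan cells of periodic loop models}, J. Phys. A 46 (2013), 494013.

\bibitem[PS]{PS} T.~Pinet, Y.~Saint-Aubin, \emph{Spin chains as modules over the affine Temperley--Lieb algebra}, arXiv:2205.02649.

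\bibitem[RS]{RS} N.~Read, H.~Saleur, \emph{Enlarged symmetry algebras of spin chains, loop models, and $S$-matrices}, Nuclear Phys. B 777 (2007), 263--315.

\bibitem[RSA]{RSA} D.~Ridout, Y.~Saint-Aubin, \emph{Standard modules, induction and the structure of the Temperley--Lieb algebra}, Adv. Theor. Math. Phys. 18 (2014), 957--1041.

\bibitem[Ri]{Ri} C.~M.~Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991), 209--223.

\bibitem[Ro]{Ro} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008), 119--158.

\bibitem[RJS]{RJS} P.~Roux, J.~L.~Jacobsen, H.~Saleur, \emph{Extended $O(n)$ symmetry and correlation functions of loop models}, arXiv:2612.06112.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

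\end{thebibliography}

\end{document}
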